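\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Sharp asymptotics for the speed of random walk on Galton-Watson trees with vanishing conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random walk on a Galton-Watson tree with random conductances, when a fraction of the edges has conductance $\eps$. Assuming only finite means, we find the exact rate at which the speed converges as $\eps\to0$. The rate is linear unless the remaining edges are critical for percolation. At criticality we determine the speed up to $O(\eps)$; it is typically of order $\eps\log(1/\eps)$. Under two further moment conditions, we obtain asymptotics that hold uniformly across the transition, and the scaling function in the critical window.
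\end{abstract}

\section{Introduction}

Simple random walk $(X_n)_{n\ge0}$ on a supercritical Galton-Watson tree escapes at a linear rate. By \cite{LPP95}, its distance $|X_n|$ from the root satisfies
\begin{align}\label{LLN}
\lim_{n\to\infty}\frac{|X_n|}{n}=v\quad\text{a.s.}
\end{align}
for an explicit constant $v>0$, the speed. This law of large numbers was extended in \cite{GMPV12} to i.i.d.\ conductances with finite mean, where the speed has no closed form. Glatzel and Nagel \cite{GN20} gave a fixed fraction of the edges the conductance $\eps$ and identified the limit of the speed as $\eps\to0$, for uniformly elliptic conductances and offspring laws with finite variance. Their theorem gives no rate. When the remaining edges do not percolate, it says only that the speed tends to zero. Their later paper \cite{GN24} concerns the fluctuations of the walk.

In this paper we remove these hypotheses, determine the rate in all cases, and describe the transition between the cases. The closest rigorous result near the transition is in \cite{HHN20}: the speed of simple random walk on a barely supercritical tree vanishes quadratically. In physics, resistor networks on trees have been analyzed through Laplace transforms since Stinchcombe \cite{Sti74}, and a mean-field theory was developed by Stephen \cite{Ste78}. For the macroscopic conductivity of a Cayley tree, Straley \cite{Str77} derived non-rigorously a cubic law above the threshold and a logarithmic singularity below it. We prove both behaviors for the speed.

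Let us describe the model. An offspring law $\nu$ is always a law on $\{1,2,\dots\}$ with mean $m\in(1,\infty)$. We write $N$ for a variable with law $\nu$ and $f$ for its generating function. The edges of a Galton-Watson tree with offspring law $\nu$ carry i.i.d.\ conductances with law $\mu$, and the walk chooses among the adjacent edges with probabilities proportional to their conductances. If $\mu$ is a law on $(0,\infty)$ with finite mean, we denote the limit in \eqref{LLN} by $v(\nu,\mu)$. For any law $\mu$ on $[0,\infty)$, put
\begin{align}\label{sigma}
\sigma(\nu,\mu)=\E\Big[\Big(\frac1\xi+\frac1C+\frac1{C'}\Big)^{-1}\Big].
\end{align}
Here $\xi,C,C'$ are independent, $\xi$ has law $\mu$, and $C,C'$ are copies of the effective conductance between the root and infinity. Our first result gives the limit of the speed along general sequences. It extends the continuity statement and the limit theorem of \cite{GN20}, as well as the binary tree example of \cite{GMPV12}.

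\begin{proposition}\label{prop:cont}
Let $\nu_n\to\nu$ weakly. Let $\mu_n$ be laws on $(0,\infty)$ with finite means $\gamma_n$, converging weakly to a law $\mu\ne\delta_0$ on $[0,\infty)$, and suppose $\gamma_n\to\gamma_\infty\in(0,\infty]$. Then $v(\nu_n,\mu_n)\to\sigma(\nu,\mu)/\gamma_\infty$, where the limit is read as $0$ if $\gamma_\infty=\infty$.
\end{proposition}

Now fix $\nu$, and a law $\mu$ on $(0,\infty)$ with mean $\gamma<\infty$. For $\alpha\in(0,1)$ and $\eps\geq 0$ let
\[
\mu_\eps=\alpha\delta_\eps+(1-\alpha)\mu,\qquad \lambda=(1-\alpha)m .
\]
The edges with law $\mu$ percolate if and only if $\lambda>1$. We write $v_\eps=v(\nu,\mu_\eps)$ for $\eps>0$, and
\[
v_0=\lim_{\eps\searrow0}v_\eps=\frac{\sigma(\nu,\mu_0)}{(1-\alpha)\gamma}.
\]
This is the limit found in \cite{GN20} under the hypotheses of that paper. It is positive exactly when $\lambda>1$.

Three quantities govern the rate. The offspring law enters through
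\begin{align}\label{L}
L(y)=\int_y^1\frac{\mathrm dx}{\kappa(x)},\qquad\text{where }\kappa(x)=m-f'(1-x).
\end{align}
The conductance law determines a scale $\ell_\eps\in(0,1]$, the unique solution of
\begin{align}\label{ell}
\ell_\eps=\chi(\ell_\eps^2/\eps),\qquad\text{where }\chi(s)=\int\min\Big(1,\frac1{sx}\Big)\,\mu(\mathrm dx).
\end{align}
Note that $\ell_\eps\to0$ as $\eps\to0$. Finally, contract each edge of the tree independently with the critical probability $1/m$, and give the other edges conductance $1$. If $\tilde C$ is the effective conductance of this network from the root to infinity, we set
\[
\eta=\E\Big[\frac{\tilde C}{1+\tilde C}\Big]\in(0,1),\qquad A=\frac{m^2(m-1)\eta}{\gamma}.
\]
The following theorem needs no assumption beyond $m,\gamma<\infty$.

\begin{thm}\label{thm:main}
Fix $\alpha\in(0,1)$ and let $\eps\searrow0$.
\begin{itemize}
\item[(i)] If $\lambda\neq1$, or if $\lambda=1$ and $L(0)<\infty$, then $(v_\eps-v_0)/\eps$ converges to a limit in $(0,\infty)$.
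\item[(ii)] If $\lambda=1$, then $v_\eps=A\,\eps\, L(\ell_\eps)+O(\eps)$.
\end{itemize}
\end{thm}

To make (ii) concrete, let
\[
V=\E[N(N-1)],\qquad r=\int x^{-1}\mu(\mathrm dx).
\]
If $V<\infty$, then $\kappa(x)\sim Vx$ as $x\to0$, so $L(y)\sim V^{-1}\log(1/y)$. If $r<\infty$, then $\chi(s)\sim r/s$, so $\ell_\eps\sim(r\eps)^{1/3}$. Both hold in the setting of \cite{GN20}, and at criticality we obtain
\[
v_\eps\sim\frac{A}{3V}\,\eps\log\frac1\eps .
\]
If instead $\mu((0,x])\asymp x^t$ near $0$ with $0<t<1$, the factor $1/3$ becomes $t/(1+2t)$. If $r<\infty$ and $\p(N>k)\asymp k^{-2}$, then $v_\eps\asymp\eps\log\log(1/\eps)$. If $\p(N>k)\asymp k^{-t}$ with $1<t<2$, then $L(0)<\infty$ and the rate is linear.

Our next result lets $\alpha$ and $\eps$ vary together.

\begin{thm}\label{thm:uniform}
Let $\Delta=|\lambda-1|+\ell_\eps$. There are constants $K,\Delta_0>0$, depending only on $\nu$ and $\mu$, such that
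\begin{align}\label{uniform}
|v_\eps-v_0-A\,\eps\,L(\Delta)|\le K\eps
\end{align}
whenever $\Delta\le\Delta_0$ and either $\lambda\le1$ or $V+r<\infty$. If $V+r<\infty$, then moreover, as $(\lambda,\eps)\to(1,0)$ in any manner,
\begin{align}\label{twoterms}
v_\eps\sim\frac{4m^4}{3V^2\gamma r}\,(\lambda-1)_+^3+\frac AV\,\eps\log\frac1{|\lambda-1|+\eps^{1/3}}.
\end{align}
\end{thm}

For $\mu=\delta_1$ and $\E[N^3]<\infty$, the cubic asymptotics of $v_0$ also follow by combining \cite{HHN20} with \cite{GN20}. We do not prove a uniform estimate for $\lambda>1$ when $V$ or $r$ is infinite. In the critical window $|\lambda-1|=O(\eps^{1/3})$, the term of order $\eps$ can be identified as well.

\begin{thm}\label{thm:window}
For every $z\in\mathbb R$ there is exactly one nonnegative, nondecreasing, concave function $Y$ on $(0,\infty)$ with
\begin{align}\label{ODE}
tY''=Y^2-zY-t,\qquad Y(t)=O\big(\min(t,\sqrt t)\big),
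\end{align}
and the limit $S(z)=\lim_{R\to\infty}\big(2\int_0^RY'(t)^2\D t-\frac12\log R\big)$ exists. Suppose $V+r<\infty$ and let $\zeta=\big(Vr(m-1)\eta\,\eps/(2m^2)\big)^{1/3}$. If $\eps\searrow0$ and $(\lambda-1)/\zeta\to z$, then
\[
v_\eps=A\,\eps\,\big(L(\zeta)+S(z)/V+c_\nu+o(1)\big),
\]
where $c_\nu$ depends only on $\nu$.
\end{thm}

Here is a heuristic reason for the logarithm. The walk leaves a cluster of $\mu$-edges after about $1/\eps$ steps. In this time it can travel a distance of order $\eps^{-1/3}$ inside a large critical cluster. A critical cluster has height at least $n$ with probability of order $1/n$, so the mean distance gained per cluster is of order $\sum_{n\le\eps^{-1/3}}1/n$.

The proofs do not follow the trajectory of the walk. In Section \ref{sec:cond} we write the speed as an integral of Laplace transforms and collect their properties. Section \ref{sec:proofs} contains the proofs of the main results.

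\section{The conductivity of the tree}\label{sec:cond}

Let $h(x_1,\dots,x_k)=(1/x_1+\dots+1/x_k)^{-1}$ be the conductance of edges in series. This function is continuous and nondecreasing on $[0,\infty]^k$. On $[0,\infty)^k$ it is concave, and $1$-Lipschitz in each argument.

In this section $\mu$ may be any law on $[0,\infty]$. The effective conductance $C$ is the decreasing limit of the conductances $C^{(n)}$ between the root and generation $n$, with $C^{(0)}=\infty$. By the series and parallel laws,
\begin{align}\label{RDE}
D=h(\xi,C),\qquad C\overset{d}{=}D_1+\dots+D_N,
\end{align}
where $\xi\sim\mu$ is independent of $C$, and the $D_i$ are independent copies of $D$, independent of $N$. Since $C^{(n)}$ is obtained by iterating \eqref{RDE} from $\infty$, the variable $C$ stochastically dominates every solution of \eqref{RDE}. A prime on a random variable will denote an independent copy.

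Suppose that $\mu$ is a law on $(0,\infty)$ with mean $\gamma<\infty$. Theorem 4.1 of \cite{GMPV12} states that \eqref{LLN} holds with
\[
v(\nu,\mu)=1-\frac2\gamma\,\E\Big[\xi\,\frac{D}{D+C'}\Big].
\]
We have $D/(D+C')=h(\xi,C,C')/C'$. Exchanging $C$ and $C'$ and averaging shows that $2\E[\xi D/(D+C')]=\E[\xi-h(\xi,C,C')]$. Hence
\begin{align}\label{speed}
v(\nu,\mu)=\sigma(\nu,\mu)/\gamma .
\end{align}
We call $\sigma$ the conductivity. Unlike $v$, it is monotone and concave in the conductances.

Let $F(x)=1-f(1-x)$. This function is increasing and strictly concave on $[0,1]$, with $x\le F(x)\le mx$ and $F'=m-\kappa$. For $s>0$ define
\[
u(s)=\E[1-\e^{-sD}],\qquad w(s)=\E[1-\e^{-sC}]=F(u(s)).
\]
For finite $x,y$ we have $h(x,y)=\int_0^\infty x\e^{-sx}\,y\e^{-sy}\D s$. So if $C<\infty$ a.s.,
\begin{align}\label{energy}
\sigma=\E[h(D,C')]=\int_0^\infty u'(s)w'(s)\D s .
\end{align}
The first lemma says that an edge with $\xi\gg1/s$ is nearly invisible in these transforms. Put $g_j(x)=x^j\e^{-x}$.

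\begin{lem}\label{lem:edge}
For $s>0$, $\xi\in[0,\infty]$, $c\in[0,\infty)$ and $j=0,1,2$,
\[
|g_j(sh(\xi,c))-g_j(sc)|\le K_j\min\Big(1,\frac1{s\xi}\Big)(1-\e^{-sc}),
\]
with $K_0=1$ and $K_1=K_2=24$. For $j=0$ this also holds when $c=\infty$.
\end{lem}

\begin{proof}
The bound with $1$ in place of the minimum is clear for $j=0$. For $j=1,2$ it follows from $0\le g_j(x)\le2(1-\e^{-x})$. For the other bound, let $x(y)=s/(y+1/c)\le sc$ for $0\le y\le1/\xi$. Then $x'(y)=-x(y)^2/s$, so it suffices to check that $x^2|g_j'(x)|\le K_j(1-\e^{-x})$. This follows from $x^2\le\e^x-1$ and $jx^{j+1}+x^{j+2}\le24(\e^x-1)$. The case $c=\infty$ follows by continuity.
\end{proof}

Let $\chi$ be defined from $\mu$ as in \eqref{ell}.

\begin{lem}\label{lem:lower}
If $x\in[0,1]$ and $x\le(1-\chi(s))F(x)$, then $u(s)\ge x$. Consequently $\p(D>0)$ is the largest root $q\in[0,1]$ of $q=\mu((0,\infty])F(q)$.
\end{lem}

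\begin{proof}
Let $u^{(n)},w^{(n)}$ be the transforms of $h(\xi,C^{(n)})$ and $C^{(n)}$ at $s$. Then $w^{(0)}=1$ and $w^{(n+1)}=F(u^{(n)})$. Lemma \ref{lem:edge} gives $u^{(n)}\ge(1-\chi(s))w^{(n)}$. By induction $u^{(n)}\ge x$, which proves the first claim. By \eqref{RDE}, $\p(D>0)$ is a root of the stated equation. If $0<x<q$, then $x<\mu((0,\infty])F(x)$ by strict concavity, so the first claim applies for large $s$ and gives $\p(D>0)\ge x$.
\end{proof}

The next identity is a version of Foster's theorem for electrical networks. Its proof is the exchangeability argument of \cite{LPP95,GMPV12}.

\begin{lem}\label{lem:foster}
Let $(C,D)$ be any solution of \eqref{RDE} with $C<\infty$ a.s. Put $q=\p(D>0)$ and $H=h(C,C')$. Then
\[
\E\Big[\frac{H}{\xi+H};\,\xi>0\Big]=2\int_0^qF(x)\D x-qF(q).
\]
For $q=1$ the right side equals $\E[(N-1)/(N+1)]$.
\end{lem}

\begin{proof}
We compute $\E[D/(D+C')]$ in two ways, with $0/0=0$. Write $C'=D_1+\dots+D_N$. By exchangeability of $D,D_1,\dots,D_N$, the expectation is
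\[
\E\Big[\frac{1-(1-q)^{N+1}}{N+1}\Big]=q-\int_0^qF(x)\D x.
\]
On the other hand, the ratio is $1$ on $\{D>0,C'=0\}$, an event of probability $q(1-F(q))$. On $\{\xi,C,C'>0\}$, an event of probability $qF(q)$, symmetrizing in $C,C'$ turns it into $\frac12(1-H/(\xi+H))$. Elsewhere it vanishes. Equating the two expressions gives the claim.
\end{proof}

We will use this identity to prove the following continuity property at the end of Section \ref{sec:proofs}. It rests on a uniqueness statement for \eqref{RDE}; for unit conductances, uniqueness goes back to \cite{LPP97}.

\begin{lem}\label{lem:conv}
Let $\nu_n\to\nu$ weakly and $\mu_n\to\mu$ weakly on $[0,\infty]$. If $\mu((0,\infty))>0$ and $C<\infty$ a.s., then the corresponding effective conductances $C_n$ converge in law to $C$.
\end{lem}

The variable $\tilde C$ of the introduction belongs to the law $(1-1/m)\delta_1+(1/m)\delta_\infty$. It is finite a.s., because the contracted cluster of the root is finite. It is positive a.s.\ by Lemma \ref{lem:lower}.

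\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:cont}}

By Lemma \ref{lem:conv}, $Z_n=h(\xi_n,C_n,C_n')$ converges in law to $h(\xi,C,C')$. Since $Z_n\le\min(\xi_n,C_n)$, formula \eqref{speed} gives, for every $t>0$,
\[
0\le v(\nu_n,\mu_n)-\frac{\E[\min(Z_n,t)]}{\gamma_n}\le\frac{\E[\xi_n;C_n>t]}{\gamma_n}=\p(C_n>t).
\]
Let $n\to\infty$ and then $t\to\infty$. The right side vanishes because $C<\infty$ a.s. \hfill$\Box$

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:uniform}}

Write $p=1-\alpha$, $\theta=\lambda-1$, $\sigma_\eps=\sigma(\nu,\mu_\eps)$ and $\gamma_\eps=\alpha\eps+p\gamma$. From now on $C,D,u,w$ refer to $\mu_\eps$, and $C_0,D_0,u_0,w_0$ refer to $\mu_0$. We construct them on one tree, changing only the value of $\eps$, so that $D\ge D_0$ and $C\geq C_0$. The variable $\xi$ has law $\mu$ and is independent of everything else, and $\chi$ refers to $\mu$. Let $q=\p(D_0>0)$. Unless stated otherwise, the constants $K,c>0$ and those in $O(\cdot)$ depend only on $\nu$ and $\mu$.

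Consider the strictly convex function
\[
\psi(x)=x-pF(x),\qquad\psi'(x)=p\kappa(x)-\theta .
\]
By Lemma \ref{lem:lower}, $q$ is its largest zero. In particular $D_0=0$ if $\theta\le0$. Splitting $u$ according to the type of the first edge gives the basic equation
\begin{align}\label{basic}
\psi(u(s))=b(s)-d(s),
\end{align}
where
\[
b(s)=\alpha\E[1-\e^{-sh(\eps,C)}],\qquad d(s)=p\E[\e^{-sh(\xi,C)}-\e^{-sC}]\ge0 .
\]
Let $\beta=\alpha\E[h(1,C/\eps)]$, so that $b'(0)=\beta\eps$. Since $h(\eps,C)\le\eps$, and by Lemma \ref{lem:edge} with $j=1$,
\begin{align}\label{bd}
b(s)\le\min(\eps s,u(s)),\qquad0\le\beta\eps-b'(s)\le\eps b(s),\qquad|d'(s)|\le24\lambda\chi(s)\frac{u(s)}s .
\end{align}
The function $\kappa$ is concave with $\kappa(0)=0$ and $\kappa(1)\ge m-1$, so $\kappa(x)\ge(m-1)x$. Hence, for $|\theta|\le1/2$ and $c_0=(m-1)/(4m)$,
\begin{align}\label{apriori}
\psi(x)\ge c_0x^2-|\theta|x,\qquad q\le K|\theta|,\qquad u(s)\le K(|\theta|+\sqrt{\eps s}).
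\end{align}
The last bound uses $\psi(u(s))\le\eps s$. The theorems follow from three lemmas.

\begin{lem}\label{lem:mean}
(a) For fixed $\alpha$ with $\theta\ne0$, we have $\sup_{\eps>0}\E[D-D_0]/\eps<\infty$.

(b) For small $|\theta|$, we have $\E[D_0]\le K\theta^2$.

(c) If $\Delta$ is small, and $\theta\le0$ or $V+r<\infty$, then $\E[D-D_0]\le K\eps/\Delta$.
\end{lem}

\begin{lem}\label{lem:beta}
For small $\Delta$ we have $\beta=\beta_c+O(\Delta)$, where $\beta_c=(1-1/m)\eta$.
\end{lem}

\begin{lem}\label{lem:large}
Let $\Delta$ be small and define $s_*$ by $u(s_*)=2\Delta/c_0$. Then $s_*\ge\Delta^2/\eps$. For $s_*\le s_1<s_2\le\infty$ and $u_i=u(s_i)$,
\[
\int_{s_1}^{s_2}u'w'\D s=m^2\beta_c\,\eps\,\big(L(u_1)-L(u_2)\big)+O\big(\eps(u_2+\Delta/u_1)\big).
\]
\end{lem}

Note that $s_*$ is well defined, since for $\eps>0$ the function $u$ increases continuously from $0$ to $1$.

\medskip\noindent\emph{Proof of \eqref{uniform}.}
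Let $M=\E[D-D_0]$. The map $x\mapsto x\e^{-sx}$ is $1$-Lipschitz on $[0,\infty)$, so $|u'-u_0'|\le M$ and $|w'-w_0'|\le mM$. By Lemma \ref{lem:mean}(c),
\[
\int_0^{s_*}|u'w'-u_0'w_0'|\D s\le Mw(s_*)+mMu_0(s_*)\le2mMu(s_*)=O(\eps).
\]
By concavity $u_0'(s)\le q/s$, so $\int_{s_*}^\infty u_0'w_0'\D s\le mq^2/s_*=O(\eps)$. Also $L(2\Delta/c_0)=L(\Delta)+O(1)$. Formula \eqref{energy} and Lemma \ref{lem:large} therefore give
\begin{align}\label{sigmadiff}
\sigma_\eps-\sigma_0=m^2\beta_c\,\eps\,L(\Delta)+O(\eps).
\end{align}
By \eqref{speed},
\begin{align}\label{vdiff}
v_\eps-v_0=(\sigma_\eps-\sigma_0-\alpha\eps v_0)/\gamma_\eps .
\end{align}
If $\ell_\eps<\chi(1)$, then \eqref{ell} forces $\eps\le\ell_\eps^2$. Thus $1/\gamma_\eps=m/\gamma+O(\Delta)$. Since $L(\Delta)\le K\log(1/\Delta)$ and $A=m^3\beta_c/\gamma$, we obtain \eqref{uniform}.

\medskip\noindent\emph{Proof of \eqref{twoterms}.}
In view of \eqref{uniform} and the asymptotics of $L$ and $\ell_\eps$, it remains to find $v_0$ as $\theta\searrow0$. From $F(x)=mx-Vx^2/2+o(x^2)$ we get $q\sim2m\theta/V$. With $H=h(C_0,C_0')$, the definition of $\sigma_0$ and Lemma \ref{lem:foster} give
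\[
\sigma_0=p\E\Big[\frac{\xi H}{\xi+H}\Big],\qquad p\E\Big[\frac{H}{\xi+H}\Big]\sim\frac{Vq^3}6 .
\]
As $y\searrow0$, we have $\E[\xi/(\xi+y)]\nearrow1$ and $\E[1/(\xi+y)]\nearrow r$. For fixed $y>0$, the event $\{H>y\}$ contributes $O(\theta^4)$ to both expectations, because $\E[H;H>y]\le\E[C_0C_0']/y$ and Lemma \ref{lem:mean}(b) applies. Hence $\sigma_0\sim Vq^3/(6r)$, and
\[
v_0=\frac{\sigma_0}{p\gamma}\sim\frac{4m^4}{3V^2\gamma r}\,\theta^3 .
\]
This completes the proof of Theorem \ref{thm:uniform}.

\medskip\noindent\emph{Proof of Theorem \ref{thm:main}.}
Part (ii) is the case $\lambda=1$ of \eqref{uniform}. For (i), note that $C^{(n)}$ is concave in $\eps$ for $n\geq1$, by induction. So $\sigma_\eps$ is concave, and $(\sigma_\eps-\sigma_0)/\eps$ increases to a limit $\dot\sigma$ as $\eps\searrow0$. If $\theta\ne0$, then $\dot\sigma<\infty$ by Lemma \ref{lem:mean}(a), since $\sigma_\eps-\sigma_0\le(1+m)\E[D-D_0]$. If $\theta=0$ and $L(0)<\infty$, then $\dot\sigma<\infty$ by \eqref{sigmadiff}. By \eqref{vdiff}, it remains to show that $\dot\sigma>\alpha v_0$.

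Let $Q=\p(C_0>0)=F(q)<1$. From \eqref{sigma} we get $\sigma_0\le\gamma_0Q^2$, so $v_0\le Q^2$. Splitting \eqref{sigma} according to the type of the middle edge gives
\[
(\sigma_\eps-\sigma_0)/\eps\ge\alpha\E[h(1,C/\eps,C'/\eps)].
\]
As $\eps\searrow0$, the variable $C/\eps$ increases to a limit which is positive a.s.\ and infinite on $\{C_0>0\}$. So the right side increases to a limit strictly larger than $\alpha Q^2$. \hfill$\Box$

\subsubsection{Proof of Lemma \ref{lem:mean}}

\emph{Step 1: a first moment identity.} Here $\eps=0$ is allowed. We have $\E[C]=m\E[D]<\infty$ and $h(\xi,C)=C-C^2/(\xi+C)$. Taking expectations in \eqref{RDE},
\begin{align}\label{firstmoment}
p\E\Big[\frac{C^2}{\xi+C}\Big]=\theta\E[D]+\alpha\E[h(\eps,C)]\le\theta\E[D]+\eps .
\end{align}
In particular $\E[D]\le\eps/|\theta|$ if $\theta<0$.

For $y\ge1/s$ we have $\E[y/(\xi+y)]\ge\chi(s)/2$. Also $\E[C;C<1/s]\le2w(s)/s\le2mu(s)/s$. So the left side of \eqref{firstmoment} is at least $\frac\lambda2\chi(s)(\E[D]-2u(s)/s)$, and therefore
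\begin{align}\label{meanbound}
\E[D]\le\frac{4u(s)}s+\frac{4\eps}{\lambda\chi(s)}\qquad\text{whenever }4\theta\le\lambda\chi(s).
\end{align}
For small $\theta>0$, take $\eps=0$ and $s=\chi(1)/(4\theta)\ge1$. Then $\chi(s)\ge\chi(1)/s=4\theta$, so $\E[D_0]\le4q/s\le K\theta^2$. This proves (b).

If $|\theta|\le\ell_\eps/4$, take $s=\ell_\eps^2/\eps$. Then \eqref{meanbound} and \eqref{apriori} give $\E[D]\le K\eps/\ell_\eps$, which is (c) in this case. If $|\theta|>\ell_\eps/4$, then $\Delta\le5|\theta|$. So for (c) it suffices to prove $\E[D-D_0]\le K\eps/|\theta|$. It remains to prove this bound, and (a), for $\theta>0$.

\medskip\noindent\emph{Step 2: a supersolution.} Let $\theta>0$. Given $\xi$, let $Z_s$ be a sum of a Poisson$(s\xi)$ number of independent exponential variables of rate $\xi$. (This is the transition law of Feller's branching diffusion.) For $y\ge0$,
\begin{align}\label{feller}
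\E[\e^{-yZ_s}]=\E[\e^{-sh(\xi,y)}],\qquad\E[Z_s\e^{-yZ_s}]=s\E\Big[\frac{\xi^2}{(\xi+y)^2}\e^{-sh(\xi,y)}\Big].
\end{align}
Thus $u(s)=p\E[F(u(Z_s))]+b(s)$, and the same holds for $u_0$ with $b=0$. Define the positive linear operator
\[
\mathcal Tg(s)=p\E[F'(u_0(Z_s))\,g(Z_s)].
\]
By concavity of $F$, the difference $\bar u=u-u_0\ge0$ satisfies
\begin{align}\label{linear}
\bar u(s)\le\mathcal T\bar u(s)+\eps s .
\end{align}
We apply $\mathcal T$ to the two functions $\iota(s)=s$ and $\phi(s)=su_0'(s)$.

We have $F'(u_0(s))=m\E[\e^{-s\hat C}]$, where $\hat C$ is a sum of $\hat N$ independent copies of $D_0$ and $\p(\hat N=k-1)=k\nu(k)/m$. By \eqref{feller} and Lemma \ref{lem:edge},
\[
\mathcal T\iota(s)\le\lambda s\E[\e^{-sh(\xi,\hat C)}]\le s(1-G(s)),\qquad G(s):=(1-\chi(s))\,p\kappa(u_0(s))-\theta .
\]
The function $G\ge-\theta$ is nondecreasing, and $G(\infty)=\psi'(q)>0$.

Next, $F'(u_0(s))\phi(s)=\E[sC_0\e^{-sC_0}]$. With $B=h(\xi,C_0)$ we have $\phi(s)=ps\E[B\e^{-sB}]$, while \eqref{feller} gives $\mathcal T\phi(s)=ps\E[B(1-B/\xi)\e^{-sB}]$. Hence
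\[
\phi(s)-\mathcal T\phi(s)=s\Gamma(s),\qquad\Gamma(s):=p\E[\xi^{-1}B^2\e^{-sB}].
\]
The function $\Gamma$ is positive and nonincreasing.

Choose $s_1$ and $G_1$ with $0<G_1\le G(s_1)$, and put
\[
\Phi=\frac1{G_1}\Big(\iota+\frac{\theta+G_1}{\Gamma(s_1)}\,\phi\Big),\qquad M_1=\frac1{G_1}\Big(1+\frac{(\theta+G_1)\E[D_0]}{\Gamma(s_1)}\Big).
\]
Considering $s\le s_1$ and $s\ge s_1$ separately shows that $\Phi(s)-\mathcal T\Phi(s)\ge s$. Also $s/G_1\le\Phi(s)\le M_1s$. The number $t=\sup_{s>0}\bar u(s)/\Phi(s)$ is finite, since $\bar u(s)\le s\E[D]$. If $t>\eps$, then \eqref{linear} yields
\[
\bar u(s)\le t\Phi(s)-(t-\eps)s\le\big(t-(t-\eps)/M_1\big)\Phi(s),
\]
contradicting the definition of $t$. So $\bar u(s)\le\eps M_1s$, and letting $s\to0$ gives $\E[D-D_0]\le\eps M_1$. This proves (a).

\medskip\noindent\emph{Step 3: the size of $M_1$.} Let $V+r<\infty$ and let $\theta>0$ be small. Take $s_1=8r/\theta$, so that $\chi(s_1)\le\theta/8$, and take $x=3m\theta/(2V)$. Then
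\[
pF(x)=x(1+\theta/4+o(\theta)),\qquad p\kappa(x)=3\theta/2+o(\theta).
\]
In particular $x\le p(1-\chi(s_1))F(x)$. Lemma \ref{lem:lower}, applied to $\mu_0$, gives $u_0(s_1)\ge x$. So we may take $G_1=\theta/3$.

We have $\p(C_0>0)\le K\theta$, and $\E[C_0]\le K\theta^2$ by (b). For $\tau\in(0,1)$ it follows that
\begin{align*}
x\le w_0(s_1)&\le s_1\tau\theta\,\p(C_0>0)+\p(\tau\theta\le C_0\le\theta/\tau)+\tau\E[C_0]/\theta\\
&\le K\tau\theta+\p(\tau\theta\le C_0\le\theta/\tau).
\end{align*}
For a small fixed $\tau$, the last probability is therefore at least $c\theta$. Restrict the expectation defining $\Gamma(s_1)$ to this event and to $\xi$ in a fixed compact subset of $(0,\infty)$ of positive $\mu$-measure. There $B$ is of order $\theta$, so $\Gamma(s_1)\ge c\theta^3$. Together with (b) this gives $M_1\le K/\theta$, which proves (c). \hfill$\Box$

\subsubsection{Proof of Lemma \ref{lem:beta}}

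Let $H=h(C,C')$ and $s=\Delta^2/\eps$. Then $\chi(s)\le\ell_\eps\le\Delta$, and by \eqref{apriori},
\begin{align}\label{defect}
\E\Big[\frac H{\xi+H}\Big]\le\p(C>1/s)+\chi(s)\le2w(s)+\Delta=O(\Delta).
\end{align}
Attach to each edge a uniform variable $U$ on $[0,1]$ and a copy of $\xi$, and define three networks. In the first, the edge has conductance $\xi/\eps$ if $U<p$ and $1$ otherwise. In the second, it has conductance $\infty$ if $U<1/m$ and $1$ otherwise. In the third, it has the minimum of these two values. The effective conductances $C_1,C_2,C_3$ are positive and finite. Moreover $C_1=C/\eps$, $C_2=\tilde C$ and $C_3\le\min(C_1,C_2)$. Put
\[
\eta_j=\E[h(1,C_j)],\qquad I_j=\E[h(1,C_j,C_j')].
\]
Apply Lemma \ref{lem:foster} to network $j$, and split according to the variable $U$ of the middle edge. The range $U\ge\max(p,1/m)$ contributes $(1-\max(p,1/m))I_j$. The range between $p$ and $1/m$ contributes at most $|p-1/m|\le\Delta$. The range $U<\min(p,1/m)$ contributes $0$ for $j=2$, and at most the left side of \eqref{defect} for $j=1,3$. Thus
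\[
(1-1/m)I_j=\E\Big[\frac{N-1}{N+1}\Big]+O(\Delta),\qquad j=1,2,3.
\]
So $I_3\ge c$ and $I_j-I_3=O(\Delta)$.

For $x\in[0,1]$ we have $\partial_xh(x,y)\ge h(1,y)^2$. Since $h(1,C_j,C_3')=h(h(1,C_j),C_3')$, we get for $j=1,2$
\[
I_j-I_3\ge(\eta_j-\eta_3)\,\E[h(1,C_3)^2]\ge(\eta_j-\eta_3)I_3^2\ge0 .
\]
Hence $\eta_1-\eta_2=O(\Delta)$. The claim follows, as $\beta=\alpha\eta_1$ and $\beta_c=(1-1/m)\eta_2$. \hfill$\Box$

\subsubsection{Proof of Lemma \ref{lem:large}}

Let $s\ge s_*$ and $x=u(s)\ge2\Delta/c_0$. By \eqref{basic}, \eqref{apriori} and convexity,
\[
\eps s\ge\psi(x)\ge c_0x^2/2,\qquad\psi'(x)\ge\psi(x)/x\ge c_0x/2 .
\]
This gives $s_*\ge\Delta^2/\eps$, hence $\chi(s)\le\Delta$. It also gives $x/s\le K\eps/x$. We differentiate \eqref{basic} and use \eqref{bd} and Lemma \ref{lem:beta}:
\[
\psi'(x)u'(s)=\beta_c\eps+O\big(\eps(x+\Delta/x)\big).
\]
From $F'=m-\kappa$ and $\psi'=p\kappa-\theta$ we compute, at the point $x$,
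\[
\frac{F'}{\psi'}-\frac{m^2}{\kappa}=-\frac{\kappa}{\psi'}+\frac{m\theta(m-\kappa)}{\kappa\psi'}=O(1+\Delta/x^2).
\]
Here we used that $p\kappa/\psi'=1+\theta/\psi'$ is bounded. Since $F'(x)/\psi'(x)=O(1/x)$, it follows that
\[
w'(s)=F'(x)u'(s)=\frac{m^2\beta_c\eps}{\kappa(x)}+O\big(\eps(1+\Delta/x^2)\big).
\]
Integrating against $u'(s)\D s=\mathrm dx$ proves the lemma. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:window}}

\emph{Step 1: uniqueness.} Let $Y_1,Y_2$ be two functions as in the theorem. Neither vanishes identically, so both are positive by concavity. The Wronskian $\omega=Y_1'Y_2-Y_1Y_2'$ satisfies
\[
t\omega'=(Y_1-Y_2)(Y_1Y_2+t),\qquad|\omega|\le Y_1Y_2/t,
\]
the latter because $0\le Y_i'\le Y_i/t$. So $\omega$ is bounded and $\omega(0+)=0$. Suppose $(t_1,t_2)$ is a maximal interval on which $Y_1>Y_2$. Then $\omega(t_1+)\ge0$ and $\omega'>0$ on the interval, so $Y_1/Y_2$ is strictly increasing there. Hence $t_2=\infty$, and $Y_1-Y_2$ is eventually bounded below by a positive constant. As $\omega'\ge Y_1-Y_2$, this contradicts the boundedness of $\omega$. By symmetry, $Y_1=Y_2$.

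\medskip\noindent\emph{Step 2: convergence.} Take any sequence with $\eps\to0$ and $\theta/\zeta\to z$; constants may now depend on $z$. Put $a=V/(2m)$, so that $\zeta^3=ar\beta_c\eps$. Note that $\Delta\asymp\zeta$. Define
\[
Y_\eps(t)=\frac a\zeta\,u(rt/\zeta),\qquad W_\eps(t)=\frac a\zeta\,w(rt/\zeta).
\]
Lemma \ref{lem:mean} gives $\E[D]\le K\zeta^2$. So both functions are holomorphic on $\{\operatorname{Re}t>0\}$ and bounded there by $K|t|$, and their derivatives are bounded by $K$. By \eqref{apriori}, $Y_\eps(t)\le K(1+\sqrt t)$ for $t>0$. By Montel's theorem, along a subsequence, $Y_\eps\to Y$ and $W_\eps\to mY$ locally uniformly together with all derivatives. The limit $Y$ is nonnegative, nondecreasing, concave and $O(\min(t,\sqrt t))$.

As in the proof of Lemma \ref{lem:edge},
\[
d(s)=\frac ps\,\E\int_0^{1/\xi}g_2\big(sh(1/y,C)\big)\D y .
\]
We have $\E[g_2(sC)]=-s^2w''(s)$, so Lemma \ref{lem:edge} with $j=2$ gives
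\[
|d(s)+prs\,w''(s)|\le\frac{24w(s)}s\,\E\Big[\frac1\xi\min\Big(1,\frac1{s\xi}\Big)\Big].
\]
The last expectation tends to $0$ as $s\to\infty$, since $r<\infty$. At $s=rt/\zeta$ we have $w(s)/s=O(\zeta^2)$, and we conclude that
\[
\frac a{\zeta^2}\,d(s)\to-tY''(t),\qquad\frac a{\zeta^2}\,b(s)\to t,\qquad\frac a{\zeta^2}\,\psi(u(s))\to Y(t)^2-zY(t).
\]
The second limit uses \eqref{bd} and Lemma \ref{lem:beta}. The third uses $\psi(x)=-\theta x+(a+o(1))x^2$. By \eqref{basic}, $Y$ solves \eqref{ODE}. This proves existence, and Step 1 gives convergence along the whole sequence. From $g_2(x)\le1-\e^{-x}$ we get $0\le-tY''\le Y/t$, so \eqref{ODE} implies $Y(t)\sim\sqrt t$ as $t\to\infty$.

\medskip\noindent\emph{Step 3: the conductivity.} Fix $R$ large and $\tau$ small, and split \eqref{energy} at $rR/\zeta$ and $\tau/\eps$. By bounded convergence,
\[
\frac1\eps\int_0^{rR/\zeta}u'w'\D s=\frac{\beta_c}a\int_0^RY_\eps'W_\eps'\D t\to\frac{2m^2\beta_c}V\int_0^RY'^2\D t .
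\]
By Lemma \ref{lem:conv}, $C/\eps$ and $D/\eps$ converge in law to $\tilde C$ and to the corresponding variable $\tilde D$. Thus $u(\tau/\eps)\to\tilde u(\tau):=\E[1-\e^{-\tau\tilde D}]$, and
\[
\frac1\eps\int_{\tau/\eps}^\infty u'w'\D s=\E\big[h(D/\eps,C'/\eps)\e^{-\tau(D+C')/\eps}\big]\to J(\tau):=\E\big[h(\tilde D,\tilde C')\e^{-\tau(\tilde D+\tilde C')}\big].
\]
For the middle part we use Lemma \ref{lem:large}, which applies for large $R$. We also use that $L(\zeta y)-L(\zeta)\to-V^{-1}\log y$, locally uniformly in $y>0$. Altogether,
\begin{align}\label{cauchy}
\limsup\Big|\frac{\sigma_\eps}{m^2\beta_c\eps}-L(\zeta)-P_1(R)-P_2(\tau)\Big|\le K\Big(\tilde u(\tau)+\frac1{Y(R)}\Big),
\end{align}
where
\[
P_1(R)=\frac1V\Big(2\int_0^RY'^2\D t-\log Y(R)\Big),\qquad P_2(\tau)=\frac{J(\tau)}{m^2\beta_c}-L(\tilde u(\tau))+\frac{\log a}V .
\]
The right side of \eqref{cauchy} vanishes as $R\to\infty$ and $\tau\to0$. Comparing \eqref{cauchy} for two values of $R$, or two values of $\tau$, shows that $P_1$ and $P_2$ satisfy the Cauchy criterion. Since $Y(R)\sim\sqrt R$, the limit $S(z)$ exists and $P_1(R)\to S(z)/V$. The limit $c_\nu$ of $P_2$ depends only on $\nu$. Hence
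\[
\sigma_\eps=m^2\beta_c\,\eps\,\big(L(\zeta)+S(z)/V+c_\nu+o(1)\big).
\]
The theorem follows from $1/\gamma_\eps=m/\gamma+O(\zeta)$ and $\zeta L(\zeta)\to0$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:conv}}

We return to the notation of Section \ref{sec:cond}. Let $(C^\circ,D^\circ)$ be a subsequential limit in law of $(C_n,D_n)$ on $[0,\infty]^2$. By continuity it solves \eqref{RDE} for $(\nu,\mu)$, so we can couple with $C^\circ\le C$. Let $q=\p(D>0)$. If $q=0$, then $C^\circ=C=0$.

Otherwise let $0<x<q$, and choose $s$ with $x<(1-\chi(s))F(x)$, as in the proof of Lemma \ref{lem:lower}. By weak convergence, the same inequality holds for $(\nu_n,\mu_n)$ when $n$ is large. Lemma \ref{lem:lower} gives $\E[1-\e^{-sD_n}]\ge x$, and so $\p(D^\circ>0)\ge x$. It follows that $\p(D^\circ>0)=q$.

Take two independent copies of the coupled pair $(C^\circ,C)$. By Lemma \ref{lem:foster}, the strictly increasing function $y\mapsto\int_{(0,\infty)}y/(x+y)\,\mu(\mathrm dx)$ has the same mean at $h(C^\circ,{C^\circ}')$ as at $h(C,C')$. So these two variables are equal a.s. On the event $\{C^\circ<C,\ {C^\circ}'>0\}$ they differ, and $\p({C^\circ}'>0)>0$. By independence, $C^\circ=C$ a.s. \hfill$\Box$

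\end{document}
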